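\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Random Landau Hamiltonians:\\
Localization and the Density of States\\ without Multi-Scale Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Combes and Hislop on the planar Landau
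Hamiltonian with an Anderson-type potential in a strong field $B$. At distance
at least $K_n/B$ from the $n$th Landau level the spectrum is pure point and
the eigenfunctions decay like $e^{-c\sqrt B|x|}$. The integrated density of
states is locally Lipschitz off the Landau levels. The disorder is arbitrary.
The coupling constants need only have a bounded, compactly supported density
satisfying a balance condition, which holds when the median is zero. The proof
expands the resolvent over the clusters of a subcritical site percolation
model and sums the expansion in one step.
\end{abstract}

\noindent Key words: Landau Hamiltonians, localization, percolation,
fractional moments.

\section{Introduction}

The plateaux of the integer quantum Hall effect are attributed to states
localized by impurities between the Landau levels \cite{Ha}. Combes and Hislop
\cite{CH} proved that such states exist at arbitrary disorder once the
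magnetic field $B$ is large. They use percolation theory to surround a box by
a classically forbidden ribbon, estimate the tunneling through the ribbon, and
feed this estimate and a finite-area Wegner estimate into the multi-scale
analysis of \cite{CH94}. Wang \cite{W} gave a microlocal version of this
scheme. The theorem of \cite{CH} is stated up to distance $O(B^{-1})$ from the
Landau levels, while its estimates are carried out at distance
$B^{-1+\sigma}$, $\sigma>0$. Germinet and Klein \cite{GK} reached
$K_n\log B/B$ by bootstrap multi-scale analysis. The continuum fractional
moment method of \cite{AENSS} requires the single-site potentials to cover the
plane, which they do not do here (see the remark in \cite[section 3]{GKS}).
That requirement was removed near fluctuation boundaries of the spectrum in
\cite{BNSS}.

In this paper we reach the distance $K_n/B$ by a direct argument. Consider an
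energy just above a Landau level, and switch off all the impurities with
positive coupling constant. The remaining operator has a spectral gap there,
and an explicit approximate inverse shows that its Green's function decays at
rate $\sqrt B$. The impurities which were switched off form finite percolation
clusters, at a positive distance from one another. We restore them cluster by
cluster. In a fractional moment, each jump between clusters costs an
exponentially small factor, and the van den Berg--Kesten inequality sums the
resulting series. There are no boxes, ribbons, geometric resolvent equations
or inductions on scales. Apart from textbook operator theory and the classical
kernels of the free Hamiltonian, we quote only three facts about independent
percolation.

Most of the tools are borrowed. The use of percolation comes from \cite{CH,W}.
Fractional moments are due to Aizenman and Molchanov \cite{AM}; see \cite{Hu}
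for the self-avoiding walk form of their argument. The closest expansion we
know is that of Elgart and Sodin \cite[section 4.2]{ES}, over deterministic
blocks in a lattice model. The averaging bounds of section 3 are those of
\cite{KS,CH94} and \cite{AENSS}; we include a short proof. Exponential weights
go back to \cite{CT}, and the last step is a variant of the argument of Simon
and Wolff \cite{SW} and Howland \cite{Ho}. What we have not found elsewhere is
the gap estimate of section 4.2 and its combination with an expansion over
random clusters.

Section 2 contains the model and the results, and says exactly how our
hypotheses and constants compare with those of \cite{CH}. Section 3 treats
averaging over one coupling constant and the density of states. The
percolation and decay estimates are in section 4, and localization is proved
in section 5. The kernel bounds for the free Hamiltonian are checked in the
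appendix.

\section{The Model and the Main Results}

On $L^2(\R^2)$, let $H_A=(-i\nabla-A)^2$ with $A=\frac B2(x_2,-x_1)$ and
$B>0$. Its spectrum consists of the Landau levels $E_n=(2n+1)B$, $n\ge0$, with
eigenprojections $P_n$. We study
\begin{equation}
H=H_A+V,\qquad V=\sum_{j\in\Z^2}\lambda_ju_j,\qquad u_j(x)=u(x-j),
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(V1)] $u\in C^2(\R^2)$, $u\ge0$, $u\not\equiv0$, and
$\supp u\subset\{|x|\le r\}$ for some $r<1/\sqrt2$.
\item[(V2)] The $\lambda_j$ are independent, with a common bounded density $g$
supported in $[-M,M]$.
\item[(V3)] $\PP(\lambda_0>0)<p_c$ and $\PP(\lambda_0<0)<p_c$.
\end{itemize}
Here $p_c$ is the critical probability of nearest-neighbor site percolation on
$\Z^2$. Since $p_c>0.55$ \cite{BE}, (V3) holds whenever $g$ has median zero,
and in particular for even $g$.

Put $U=\|\sum_ju_j\|_\infty$ and $M_0=MU$. Then $|V|\le M_0$, so $\sigma(H)$
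lies within $M_0$ of the Landau levels. With $\chi$ the characteristic
function of the unit square centered at $0$, the integrated density of states
is the trace per unit area
\[
N(E)=\E\Tr\big(\chi\one_{(-\infty,E]}(H)\chi\big).
\]

\begin{theorem}\label{T1}
Assume (V1)--(V3). There are positive constants $B_0$, $c$ and $K_n$, $n\ge0$,
depending only on $u$ and $g$, such that the following holds for all $B>B_0$
and all $n\ge0$. Almost surely, the spectrum of $H$ in
\[
I_n(B)=\big[E_n+K_nB^{-1},\ E_{n+1}-K_{n+1}B^{-1}\big]
\]
is pure point, and every eigenfunction $\psi$ with eigenvalue in $I_n(B)$
satisfies
\begin{equation}\label{decay}
|\psi(x)|\le C_\psi e^{-c\sqrt B|x|}.
\end{equation}
Moreover, $N$ is Lipschitz continuous on each compact subset of
$\R\setminus\sigma(H_A)$.
\end{theorem}

The statement about $N$ does not need (V3); see Theorem \ref{T3}. Localization
follows from the next result, which applies to every $g$ satisfying (V2).

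\begin{theorem}\label{T2}
Assume (V1) and (V2). Let $\eta\in\{1,-1\}$ and $\theta\ge0$ be such that
$p=\PP(\eta\lambda_0>\theta)<p_c$. There is $c>0$, and for each $n$ there is
$K>0$, such that for every $B>0$ the spectrum of $H$ in
\begin{equation}\label{J}
J=\big\{E:\ \theta U+KB^{-1}\le\eta(E-E_n)\le M_0\big\}
\end{equation}
is almost surely pure point, with all eigenfunctions satisfying \eqref{decay}.
\end{theorem}

Theorem \ref{T1} is the main theorem of \cite{CH}, with an explicit decay rate
and with no smoothness or positivity assumption on $g$. Two points in the
comparison need to be stated plainly.

First, the preprint \cite{CH} assumes that $g$ has \emph{mean} zero. What its
proof uses, in section 4.1 there, is that $\PP(\lambda_0<a)>1/2$ for every
$a>0$, together with the mirror statement. This says that the \emph{median} is
zero, and it does not follow from mean zero. Later work on the model takes $g$
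even \cite[Corollary 2.3]{GKS}. Both cases are contained in (V3). For a
mean-zero density violating (V3) we do not obtain localization on all of
$I_n(B)$, and we know of no proof of it. The set $\{V>a\}$ or $\{V<-a\}$ may
then percolate for a fixed $a>0$, and one expects a delocalized energy inside
$I_n(B)$. For such $g$, Theorem \ref{T2} applies with $\theta=0$ on one side
of each Landau level, and with $\theta$ the modulus of the median on the
other.

Second, $B_0$ and $c$ are independent of $n$, but the constant $K_n$ in the
term $O(B^{-1})$ depends on $n$, as in \cite{GK}. We claim no uniformity in
$n$ for it or for the Lipschitz constant. The argument of \cite{CH} does not
give uniform constants either. It rests on the bound
$\|P_nV(1-P_n)\|\le CB^{-1/2}$ (Lemma A.1 there), in which $C$ must depend on
$n$. Indeed, for fixed $B$ and $\xi\ne0$,
$\|P_ne^{i\xi\cdot x}P_n\|=|L_n(|\xi|^2/2B)|e^{-|\xi|^2/4B}\to0$ as
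$n\to\infty$, where $L_n$ is the Laguerre polynomial. So for smooth periodic
$V$ the square of $\|P_nV(1-P_n)\|$ tends to the variance of $V$.

We write $v_j=u_j^{1/2}$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and
Hilbert--Schmidt norms. Constants $C$ may depend on $u$, $g$ and $\theta$, and
constants $C_n$ also on $n$. They do not depend on $B$, $K$, the energy or the
configuration.

All we need about $H_A$ is the following lemma, proved in the appendix. Let
\[
D_n(E)=\sum_{k\ne n}(E_k-E)^{-1}P_k,\qquad \kappa(s)=s^{-1/2}e^{-s^2/8}.
\]
Note that $e^{a|x|}\kappa(|x|)$ belongs to $L^1(\R^2)\cap L^2(\R^2)$ for every
$a$.

\begin{lemma}\label{Lker}
For real $E$ with $|E-E_n|\le B$, the integral kernels satisfy
\[
|P_n(x,y)|\le C_nB\,\kappa(\sqrt B|x-y|),\qquad
|D_n(E)(x,y)|\le C_n\,\kappa(\sqrt B|x-y|).
\]
\end{lemma}

Consequently, for $0<|E-E_n|\le B$,
\begin{equation}\label{RA}
|(H_A-E)^{-1}(x,y)|\le C_nB\,|E-E_n|^{-1}\kappa(\sqrt B|x-y|).
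\end{equation}
In particular $v_jH_A^{-1}$ is Hilbert--Schmidt, and so $v_j(H-i)^{-1}$ is
compact.

\section{Spectral Averaging and the Density of States}

Randomness enters the analysis through one lemma. Part (i) is spectral
averaging \cite{KS,CH94}. Part (ii) is a form of the weak $L^1$ bound of
\cite[Lemma 3.1]{AENSS}. We prove it by applying the classical
harmonic-function proof of Kolmogorov's inequality to a determinant.

\begin{lemma}\label{Lav}
Let $H_t=H_0+tv^2$, with $H_0$ self-adjoint and $v\ge0$ bounded. For
$\im z>0$, put $F(t)=v(H_t-z)^{-1}v$.
\begin{itemize}
\item[(i)] For every vector $f$ and Borel set $\Delta\subset\R$,
\[
\int_\R\|\one_\Delta(H_t)vf\|^2\,dt\le|\Delta|\,\|f\|^2 .
\]
\item[(ii)] For all Hilbert--Schmidt operators $X$ and $Y$,
\[
\int_\R\|XF(t)Y\|_2^{1/2}\frac{dt}{\pi(1+t^2)}
\le7\,\|X\|_2^{1/2}\|Y\|_2^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\im t\le0$, the operator $R_t=(H_t-z)^{-1}$ is analytic in $t$ and
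bounded by $1/\im z$, and $\im R_t=R_t^*(\im z+|\im t|v^2)R_t$. Hence
$\im F(t)\ge|\im t|F(t)^*F(t)$, which gives
\begin{equation}\label{herg}
\im F(t)\ge0,\qquad\|F(t)\|\le|\im t|^{-1}.
\end{equation}

(i) The Poisson formula at the point $-iy$, $y>0$, gives
\[
\int_\R\frac{y^2}{t^2+y^2}\im\langle f,F(t)f\rangle\,dt
=\pi y\im\langle f,F(-iy)f\rangle\le\pi\|f\|^2 .
\]
Let $y\to\infty$. Stone's formula and Fatou's lemma then prove (i) for open
intervals. It extends to open sets by additivity, and to Borel sets by outer
regularity of Lebesgue measure.

(ii) We may assume $\|X\|_2=\|Y\|_2=1$. Put $Z=(X^*X+YY^*)^{1/2}$, so that
$\|Z\|_2^2=2$ and $\|XFY\|_2\le\|ZFZ\|_2$. For $a>0$, the trace class operator
$T(t)=-ia^{-1}ZF(t)Z$ has $\re T\ge0$ by \eqref{herg}. Therefore
\[
|\det(1+T)|^2=\det(1+2\re T+T^*T)\ge1+\|T\|_2^2 .
\]
Thus $h=\log|\det(1+T)|$ is harmonic and bounded in the lower half-plane, with
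$0\le h\le\|T\|_1$. Also $h\ge\frac12\log2$ wherever $\|XFY\|_2\ge a$. By the
Poisson formula and \eqref{herg},
\[
\int_\R h(t)\frac{dt}{\pi(1+t^2)}=h(-i)\le\frac2a .
\]
So the set $\{t\in\R:\|XF(t)Y\|_2\ge a\}$ has Cauchy measure at most
$4/(a\log2)\le6/a$. The integral in (ii) is then at most
$1+\int_1^\infty6b^{-2}\,db=7$.
\end{proof}

The next bound takes the place of the Wegner estimate. As in \cite{CH}, it
exploits the fact that a state with energy off the Landau levels must feel the
potential.

\begin{theorem}\label{T3}
Assume (V1), (V2) and $B\ge1$. If $0<|E-E_n|\le B$ and $E<E'\le E+1$, then
\[
N(E')-N(E)\le C_nB\,|E-E_n|^{-2}(E'-E).
\]
\end{theorem}

\begin{proof}
Let $\Delta=(E,E']$, $\Pi=\one_\Delta(H)$ and $R_A=(H_A-E)^{-1}$. Then
$N(E')-N(E)=\E\|\chi\Pi\|_2^2$, and
\[
\chi\Pi=\chi R_A(H-E)\Pi-\sum_j\lambda_j(\chi R_Av_j)\,v_j\Pi .
\]
The first term has Hilbert--Schmidt norm at most $|\Delta|\,\|\chi R_A\|_2$.
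Apply Lemma \ref{Lav}(i) in the variable $\lambda_j$ to the vectors
$f=(\chi R_Av_j)^*e$, with $e$ running over an orthonormal basis. This gives
\[
\E\|(\chi R_Av_j)v_j\Pi\|_2^2\le\|g\|_\infty|\Delta|\,\|\chi R_Av_j\|_2^2 .
\]
By Minkowski's inequality and \eqref{RA},
\[
\big(\E\|\chi\Pi\|_2^2\big)^{1/2}
\le|\Delta|\,\|\chi R_A\|_2
+M\|g\|_\infty^{1/2}|\Delta|^{1/2}\sum_j\|\chi R_Av_j\|_2
\le\frac{C_n\sqrt{B|\Delta|}}{|E-E_n|}.\qedhere
\]
\end{proof}

\section{Percolation and Decay Estimates}

Fix $n$, $\eta$ and $\theta$ as in Theorem \ref{T2}. We may suppose that the
interval $J$ in \eqref{J} is not empty. This forces
\begin{equation}\label{BK}
B\ge K/M_0,
\end{equation}
so taking $K$ large also makes $B$ large. In particular we assume $K,B\ge1$.

\subsection{Percolation Estimates}

\begin{definition}
A site $j\in\Z^2$ is \emph{occupied} if $\eta\lambda_j>\theta$. The set of
occupied sites is denoted by $\Gamma$, and its nearest-neighbor connected
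components are called \emph{clusters}.
\end{definition}

Sites are occupied independently, with probability $p<p_c$. Write
$i\leftrightarrow j$ if $i$ and $j$ lie in the same cluster, and let
$\tau(y)=\PP(0\leftrightarrow y)$. Besides $p_c>0.55$, we use two standard
facts (see also \cite{Gr}).
\begin{itemize}
\item[(P1)] For $p<p_c$ there is $\mu>0$ with
$\sum_y\tau(y)e^{\mu|y|}<\infty$ \cite{Me,AB}. In particular, almost surely
all clusters are finite.
\item[(P2)] The probability that $j_l$ is joined to $i_l$ for $l=1,\dots,L$ by
mutually disjoint occupied paths is at most $\prod_l\tau(i_l-j_l)$ \cite{BK}.
\end{itemize}
Occupied sites $j,k$ in different clusters satisfy $|j-k|\ge\sqrt2$. Hence
\begin{equation}\label{sep}
|j-k|-2r\ge\delta|j-k|,\qquad\delta=1-\sqrt2\,r>0 .
\end{equation}

A \emph{chain} from $k\in\Gamma$ is a sequence
$\pi=(i_0,j_1,i_1,\dots,j_L,i_L)$ of occupied sites, with $L\ge0$ and $i_0=k$,
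such that $j_l\leftrightarrow i_l$ for $1\le l\le L$ and $i_0,\dots,i_L$ lie
in distinct clusters. Given $\nu>\mu$, its weight is
\[
a(\pi)=\exp\Big(\mu|i_L|-\nu\sum_{l=1}^L|j_l-i_{l-1}|\Big).
\]

\begin{lemma}\label{Lperc}
There is $\nu>\mu$, depending only on $p$, such that almost surely
$\sum_{\pi\text{ from }k}a(\pi)<\infty$ for every $k\in\Gamma$.
\end{lemma}

\begin{proof}
Paths in distinct clusters are disjoint. By (P2), a given sequence is a chain
with probability at most $\prod_l\tau(i_l-j_l)$. Also $j_l\ne i_{l-1}$, and
$|i_L|\le|k|+\sum_l(|j_l-i_{l-1}|+|i_l-j_l|)$. The expectation of the sum is
therefore at most
\[
e^{\mu|k|}\sum_{L\ge0}\Big(\sum_{y\ne0}e^{-(\nu-\mu)|y|}\Big)^L
\Big(\sum_y\tau(y)e^{\mu|y|}\Big)^L ,
\]
which is finite for large $\nu$ by (P1).
\end{proof}

\subsection{Decay Estimates}

For $S\subset\Gamma$, define
\[
W=\sum_{j\notin\Gamma}\lambda_ju_j,\qquad V_S=\sum_{j\in S}\lambda_ju_j,\qquad
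H_S=H_A+W+V_S,\qquad R_S(z)=(H_S-z)^{-1}.
\]
Thus $H_\Gamma=H$, while $H_\emptyset=H_A+W$ has $\eta W\le\theta U$ on the
whole plane. The following estimate is deterministic. Let
$d_k(x)=\max(|x-k|-r,0)$.

\begin{lemma}\label{Lgap}
If $K$ is large enough, depending on $n$, then
$J\cap\sigma(H_\emptyset)=\emptyset$. Moreover, for $\re z\in J$,
$0\le\im z\le1$ and $k\in\Z^2$,
\[
\big\|e^{\sqrt Bd_k}R_\emptyset(z)v_k\big\|_2\le C_nB^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $m(x)=z-E_n-W(x)$ and $m_0=\eta\re m$. By \eqref{J},
\[
K/B\le m_0\le|m|\le2M_0+1 .
\]
The point is that $m$ varies little, relative to its size, over a magnetic
length $B^{-1/2}$. The Hessian of $W$ is bounded in norm by a constant $b$
depending only on $u$ and $M$. Hence
$0\le m_0(x+h)\le m_0(x)+\nabla m_0(x)\cdot h+\frac b2|h|^2$ for all $h$.
Minimizing over $h$ gives Glaeser's inequality $|\nabla m_0|^2\le2bm_0$
\cite{Gl}. Since $\im m$ is constant, Taylor's formula now yields, with
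$s=\sqrt B|x-y|$,
\begin{equation}\label{slow}
\Big|\frac{m(y)}{m(x)}-1\Big|
\le\sqrt{\frac{2b}{m_0(x)}}\,|x-y|+\frac{b\,|x-y|^2}{2m_0(x)}
\le CK^{-1/2}(s+s^2).
\end{equation}

Write $P=P_n$ and $D=D_n(E_n)$, and take $G=D-m^{-1}P$ as an approximate
inverse of $H_\emptyset-z=(H_A-E_n)-m$. Since $D(H_A-E_n)=1-P$ and
$P(H_A-E_n)=0$, we have on the domain of $H_A$
\begin{equation}\label{param}
G(H_\emptyset-z)=1+Q,\qquad Q=(m^{-1}Pm-P)-Dm .
\end{equation}
Let $\rho$ be a bounded real function with
$|\rho(x)-\rho(y)|\le\sqrt B|x-y|$, and write $X_\rho=e^\rho Xe^{-\rho}$. By
Lemma \ref{Lker} and \eqref{slow},
\[
|Q_\rho(x,y)|\le C_n\big(BK^{-1/2}(s+s^2)+1\big)e^s\kappa(s),\qquad
|G_\rho(x,y)|\le C_nB^2e^s\kappa(s).
\]
Integration over $x$ or $y$ produces a factor $B^{-1}$. Young's inequality and
\eqref{BK} give $\|Q_\rho\|\le C_n(K^{-1/2}+B^{-1})\le\frac12$ for large $K$.
Likewise $\|G_\rho v_k\|_2\le C_nB^{3/2}$.

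Taking $\rho=0$, we see from \eqref{param} that $H_\emptyset-z$ is bounded
below. As $H_\emptyset$ is self-adjoint, $z\notin\sigma(H_\emptyset)$. For
general $\rho$ it follows that $R_\emptyset(z)_\rho=(1+Q_\rho)^{-1}G_\rho$,
and so $\|R_\emptyset(z)_\rho v_k\|_2\le C_nB^{3/2}$. Finally choose
$\rho=\min(\sqrt Bd_k,\ell)$, which vanishes on $\supp v_k$, and let
$\ell\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}

We condition on $\Gamma$ and on the $\lambda_j$ with $j\notin\Gamma$, and write
$\E'$ for the conditional expectation. We may assume that all clusters are
finite and that the conclusion of Lemma \ref{Lperc} holds. We may also assume
$p>0$, since otherwise $H=H_\emptyset$ has no spectrum in $J$. The operator
$H_\emptyset$ is now fixed. The $\lambda_j$ with $j\in\Gamma$ are independent,
with densities bounded by $\|g\|_\infty/p$. Set
\[
q=\frac{\delta\sqrt B}{4\nu},\qquad c=\frac{\mu\delta}{2\nu}<1,\qquad
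w(x)=e^{c\sqrt B|x|}=e^{2\mu q|x|}.
\]
The constant $c$ is independent of $n$ and $B$. We take $K$ so large that
Lemma \ref{Lgap} applies and $q\ge1$.

\begin{proposition}\label{Pfm}
If $K$ is large enough, depending on $n$, then for every cluster $\CC$ and
every $k\in\CC$,
\[
\sup\big\{\E'\|wR_{\Gamma\setminus\CC}(z)v_k\|_2^{1/2}:\
\re z\in J,\ 0<\im z\le1\big\}<\infty .
\]
\end{proposition}

\begin{proof}
{\bf 1.} Let $S$ be a finite union of clusters, and let $\CC'\subset S$ be one
of them. The resolvent identity gives
$R_S=R_\emptyset-\sum_{\CC'\subset S}R_SV_{\CC'}R_\emptyset$ and
$R_SV_{\CC'}=R_{S\setminus\CC'}(V_{\CC'}-V_{\CC'}R_SV_{\CC'})$. Hence, for
$k\in\Gamma\setminus S$,
\begin{equation}\label{exp}
wR_Sv_k=wR_\emptyset v_k-\sum_{\CC'\subset S}\ \sum_{i,j\in\CC'}
(wR_{S\setminus\CC'}v_i)\,t_{ij}\,(v_jR_\emptyset v_k),
\end{equation}
where $t_{ij}=\lambda_i\delta_{ij}-\lambda_i\lambda_jv_iR_Sv_j$. The two
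factors in parentheses do not depend on $\lambda_i$ or $\lambda_j$. They are
Hilbert--Schmidt, by Lemma \ref{Lgap} and induction on the number of clusters
in $S$.

\medskip
{\bf 2.} For Hilbert--Schmidt $X,Y$ not depending on $\lambda_i,\lambda_j$,
the average $\E_{ij}$ over these variables satisfies
\begin{equation}\label{two}
\E_{ij}\|Xt_{ij}Y\|_2^{1/2}\le C_*\|X\|_2^{1/2}\|Y\|_2^{1/2},
\end{equation}
with $C_*$ depending only on $M$ and $\|g\|_\infty/p$. For $i=j$ this follows
from Lemma \ref{Lav}(ii) with $v=v_i$ and $t=\lambda_i\in[-M,M]$. For $i\ne j$,
put $\lambda_i=t$, $\lambda_j=t+t'$ and $v=(u_i+u_j)^{1/2}$. At fixed $t'$,
the operator $H_S$ has the form $H_0+tv^2$. Also $v_i$ and $v_j$ are equal to
$v$ times functions bounded by $1$, which we absorb into $X$ and $Y$. Apply
Lemma \ref{Lav}(ii) in $t$, and integrate over $|t'|\le2M$.

\medskip
{\bf 3.} For occupied $j,k$ in different clusters, Lemma \ref{Lgap} and
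\eqref{sep} give
\[
C_*\|v_jR_\emptyset v_k\|_2^{1/2}\le C_nB^{3/4}e^{-\delta\sqrt B|j-k|/2}
\le e^{-q\nu|j-k|},
\]
provided $K$, and hence $B$, is large. The same lemma gives
$\|wR_\emptyset v_k\|_2^{1/2}\le C_{n,B}\,e^{q\mu|k|}$, because $c<1$ and
$|x|\le|k|+r+d_k(x)$. Put $\Phi(S,k)=\E'\|wR_Sv_k\|_2^{1/2}$. By \eqref{exp},
\eqref{two} and the subadditivity of the square root,
\[
\Phi(S,k)\le C_{n,B}\,e^{q\mu|k|}
+\sum_{\CC'\subset S}\ \sum_{i,j\in\CC'}e^{-q\nu|j-k|}\,\Phi(S\setminus\CC',i).
\]
Since $i\in\Gamma\setminus(S\setminus\CC')$, we can iterate. Each step removes
a cluster from $S$, so the iteration stops, and its terms are indexed by
chains from $k$. Thus
\begin{equation}\label{sum}
\Phi(S,k)\le C_{n,B}\sum_{\pi\text{ from }k}a(\pi)^q .
\end{equation}
The right side is independent of $S$ and $z$. It is finite by Lemma
\ref{Lperc}, since $q\ge1$.

Now let $S$ increase to $\Gamma\setminus\CC$. Then
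$R_S(z)\to R_{\Gamma\setminus\CC}(z)$ strongly. The quantity $\|wX\|_2$ is
lower semicontinuous under strong convergence of $X$, so Fatou's lemma
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf 1.} \emph{Exceptional energies.} Write $z_l=E+i/l$ for $l=1,2,\dots$. For
a cluster $\CC$, put
\[
X_\CC(E)=\liminf_{l\to\infty}\sum_{k\in\CC}\|wR_{\Gamma\setminus\CC}(z_l)v_k\|.
\]
Let $\NN_\CC$ be the set of $E\in J$ such that $X_\CC(E)=\infty$ or $E$ is an
eigenvalue of $H_{\Gamma\setminus\CC}$. Both conditions are jointly measurable
in $E$ and the coupling constants, since they can be expressed through limits
of resolvents. Proposition \ref{Pfm} and Fatou's lemma give
$\E'X_\CC(E)^{1/2}<\infty$ for each $E\in J$. There are only countably many
eigenvalues, so by Fubini's theorem $\NN_\CC$ almost surely has Lebesgue
measure zero.

The set $\NN_\CC$ does not depend on $\lambda_j$ for $j\in\CC$. Apply Lemma
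\ref{Lav}(i) in this variable, with $f$ in a countable dense set. We find
that, almost surely,
\begin{equation}\label{null}
\one_{\NN_\CC}(H)\,v_j=0\qquad
\text{for all clusters $\CC$ and all $j\in\CC$}.
\end{equation}
We fix a configuration for which \eqref{null} holds. The rest of the proof is
deterministic.

\medskip
{\bf 2.} \emph{States in $J$ meet the occupied sites.} Let $\mathcal K\ne\{0\}$
be a closed subspace of the range of $\one_J(H)$ which reduces $H$. Then
$v_j\mathcal K\ne\{0\}$ for some $j\in\Gamma$. Otherwise $H=H_\emptyset$ on
$\mathcal K$, and a Weyl sequence in $\mathcal K$ would produce a point of
$J\cap\sigma(H_\emptyset)$, contrary to Lemma \ref{Lgap}.

\medskip
{\bf 3.} \emph{Pure point spectrum.} By step 2, applied to the continuous
subspace of $H$ in $J$, it suffices to prove the following. For $j$ in a
cluster $\CC$ and $\phi=v_jf$, the spectral measure $\mathfrak m$ of $\phi$ is
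pure point on $J$.

For $\mathfrak m$-almost every $E\in J$ we have $E\notin\NN_\CC$, by
\eqref{null}, and
\begin{equation}\label{blow}
\lim_{l\to\infty}\|(H-z_l)^{-1}\phi\|^2
=\int\frac{d\mathfrak m(E')}{(E'-E)^2}=\infty .
\end{equation}
To see \eqref{blow}, note that the subset of $J$ where the integral is at most
$L$ can be covered by $O(1/\epsilon)$ intervals of length $\epsilon$, each of
mass at most $L\epsilon^2$. We show that every such $E$ is an eigenvalue of
$H$. As the eigenvalues are countable, this will prove the claim.

Let $\beta_l=\|(H-z_l)^{-1}\phi\|^{-1}\to0$ and
$\psi_l=\beta_l(H-z_l)^{-1}\phi$. Then $\|\psi_l\|=1$, $(H-E)\psi_l\to0$, and
\begin{equation}\label{psi}
\psi_l=R_{\Gamma\setminus\CC}(z_l)\Big(\beta_lv_jf
-\sum_{k\in\CC}\lambda_kv_k\,v_k\psi_l\Big).
\end{equation}
Since $X_\CC(E)<\infty$, we can pass to a subsequence along which the
operators $R_{\Gamma\setminus\CC}(z_l)v_k$, $k\in\CC$, are bounded and $\psi_l$
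has a weak limit $\psi$. Then $H\psi=E\psi$, and $(H-i)\psi_l$ converges
weakly to $(H-i)\psi$. Compactness of $v_k(H-i)^{-1}$ gives
$v_k\psi_l\to v_k\psi$ in norm. If $\psi$ were zero, \eqref{psi} would give
$\|\psi_l\|\to0$. So $\psi\ne0$, and $E$ is an eigenvalue.

\medskip
{\bf 4.} \emph{Decay.} Let $H\psi=E\psi$ with $E\in J$ and $\psi\ne0$. By step
2, $v_j\psi\ne0$ for some $j$ in some cluster $\CC$. The adjoint of
\eqref{null} then shows that $E\notin\NN_\CC$. We have
\[
\psi=-R_{\Gamma\setminus\CC}(z_l)V_\CC\psi
-\frac il\,R_{\Gamma\setminus\CC}(z_l)\psi .
\]
The last term tends to zero, because $E$ is not an eigenvalue of
$H_{\Gamma\setminus\CC}$. By Fatou's lemma,
\[
\|w\psi\|\le M\,X_\CC(E)\max_{k\in\CC}\|v_k\psi\|<\infty .
\]
Finally, $\psi=H_A^{-1}(E-V)\psi$. The kernel bound \eqref{RA} at energy $0$,
the inequality $w(x)\le w(x-y)w(y)$ and the Cauchy--Schwarz inequality show
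that $w\psi$ is bounded. This is \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (V3), Theorem \ref{T2} applies with $\theta=0$ and both signs $\eta$. Take
the smaller of the two constants $c$, and let $K_n$ be the larger of the two
constants $K$ for the level $n$. Every point of $\sigma(H)\cap I_n(B)$ lies
within $M_0$ of $E_n$ or of $E_{n+1}$. It therefore belongs to the interval
$J$ for $(n,\eta=1)$ or to the one for $(n+1,\eta=-1)$. This proves
localization.

Take $B_0=\max(1,M_0)$. For $B>B_0$ the function $N$ vanishes on
$(-\infty,0]$, and every $E\ge0$ is within $B$ of a Landau level. The
Lipschitz continuity thus follows from Theorem \ref{T3}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lker}]
The dilation $x\mapsto\sqrt Bx$ reduces the lemma to $B=1$. Put $s=|x-y|$. We
use the classical formula and the diamagnetic inequality
\[
|P_k(x,y)|=\frac1{2\pi}|L_k(s^2/2)|e^{-s^2/4},\qquad
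|e^{-tH_A}(x,y)|\le\frac1{4\pi t}e^{-s^2/4t}.
\]
For $t\ge0$ and $0<\zeta<1$, the Laguerre polynomials satisfy
$|L_k(t)|\le L_k(-t)$ and
$\sum_k\zeta^kL_k(-t)=(1-\zeta)^{-1}e^{t\zeta/(1-\zeta)}$. With
$\zeta=e^{-2}$ we have $\zeta/(1-\zeta)<1/6$, so
\begin{equation}\label{gen}
\sum_ke^{-2k}|P_k(x,y)|\le Ce^{-s^2/6}\le C\kappa(s).
\end{equation}
This proves the bound on $P_n$. Next, by the spectral theorem,
\[
D_n(E)=\int_0^1e^{-t(H_A-E)}\,dt+\sum_kc_kP_k,
\]
where $c_k=e^{E-E_k}/(E_k-E)$ for $k\ne n$, and
$c_n=-\int_0^1e^{-t(E_n-E)}dt$. Since $|E-E_n|\le1$, we have
$|c_k|\le e^{2n+1-2k}$ for all $k$, and \eqref{gen} controls the sum. For
$0<t\le1$ we have $e^{-s^2/4t}\le Ce^{-s^2/8}(t/s^2)^{1/4}$. The kernel of the
integral is therefore at most
$C_n\kappa(s)\int_0^1t^{-3/4}dt=4C_n\kappa(s)$.
\end{proof}

\end{document}
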